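\documentclass[reqno,centertags]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\newtheorem*{res}{Result}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{expl}{Example}[section]
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\D{\mathrm D}
\def\d{\mathrm d}
\def\S{\mathbb S}
\def\i{\mathrm i}
\let\Im\relax
\DeclareMathOperator{\Im}{Im}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Anisotropic thermo-elasticity in bounded domains]{Anisotropic thermo-elasticity in bounded domains: \\ Generic exponential decay}
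\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the energy of a clamped homogeneous thermo-elastic body decays exponentially for an open and dense set of smooth shapes. This holds for every non-isotropic medium in two dimensions and for all media outside a proper algebraic set in three dimensions. Isotropic convex bodies are known never to have this property. The proof confines undamped oscillations to the hyperbolic directions of the medium and shows that a generic boundary does not let them stay there.
\end{abstract}

\maketitle

\section{The problem under study}\label{sec:1}

Classical (type-1) thermo-elasticity couples a conservative system for the displacement to a heat equation, and heat conduction is its only source of dissipation. It is an old question whether this suffices to damp all vibrations of a bounded body at a uniform rate. The question has been analysed in depth for isotropic media. Our aim is to answer it for anisotropic media and bodies of generic shape.

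Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a smooth bounded domain with outer unit normal $n$. For $\kappa>0$ and $\gamma\in\R\setminus\{0\}$ we study
\begin{subequations}\label{eq:sys}
\begin{align}
 U_{tt}+A(\D)U+\gamma\nabla\theta&=0&&\text{in $\Omega$},\\
 \theta_t-\kappa\Delta\theta+\gamma\dv U_t&=0&&\text{in $\Omega$},\\
 U=0,\qquad\theta&=0&&\text{on $\partial\Omega$}.
\end{align}
\end{subequations}
Here $\D=-\i\nabla$ and $A(\xi)_{ik}=\sum_{j,l}c_{ijkl}\xi_j\xi_l$, with a constant real tensor $\mathbf c$ satisfying $c_{ijkl}=c_{jikl}=c_{klij}$. Throughout we suppose that
\begin{description}
\item[(A1)] $A(\xi)$ is positive definite for $\xi\in\R^d\setminus\{0\}$.
\end{description}
We write $A$ for the Dirichlet realisation of $A(\D)$ and $\|\cdot\|$ for the $L^2$-norm. The system is \emph{exponentially stable} if there are $C,c>0$ such that all solutions of finite energy satisfy
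\begin{equation}\label{eq:exp}
 \mathcal E(t)\le Ce^{-ct}\mathcal E(0),\qquad \mathcal E=\|U_t\|^2+\|\sqrt A\,U\|^2+\|\theta\|^2 .
\end{equation}

By the work of Dafermos \cite{Daf} the energy of every solution tends to zero precisely if
\begin{equation}\label{eq:over}
 A(\D)u=\lambda^2u,\qquad \dv u=0,\qquad u\in H^1_0(\Omega)
\end{equation}
has only the trivial solution for every $\lambda>0$. The decay is exponential in one space dimension and for radial solutions in isotropic media, see \cite{JR}. In contrast, Lebeau and Zuazua \cite{LZ} and Koch \cite{Koch} proved that \eqref{eq:exp} fails for every isotropic convex body. Burq and Lebeau \cite{BL} obtained a criterion for isotropic media in terms of polarised rays. Exponential decay is also known under additional damping, such as a boundary feedback \cite{LiuZ} or several dissipative fields \cite{FQ}. As far as we know, \eqref{eq:exp} has not been proved for \eqref{eq:sys} in any convex domain of dimension $d\ge2$, whatever the medium.

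Our starting point is an idea of Reissig and Wirth \cite{RW} for the Cauchy problem in $\R^2$. Let $\varkappa_j(\eta)$ and $r_j(\eta)$ be the eigenvalues and normalised eigenvectors of $A(\eta)$, $\eta=\xi/|\xi|$. They introduce the \emph{coupling functions} $a_j(\eta)=r_j(\eta)\cdot\eta$ and show that, where the $\varkappa_j$ are distinct, the elastic roots of the full symbol are
\[
 \pm|\xi|\sqrt{\varkappa_j(\eta)}+\frac{\i\gamma^2}{2\kappa}a_j^2(\eta)+\mathcal O(|\xi|^{-1}),\qquad|\xi|\to\infty .
\]
Short waves therefore escape damping only in the \emph{hyperbolic directions}, where some eigenvector is orthogonal to $\eta$, and anisotropy makes these directions rare. In the whole space a wave keeps its direction, so that the decay is only polynomial. In a bounded body, however, reflections change the direction.

The hyperbolic directions are the real zeros of
\begin{equation}\label{eq:K}
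 K(\xi)=\det\big(\xi\,|\,A(\xi)\xi\,|\cdots|\,A(\xi)^{d-1}\xi\big),\qquad K(\eta)=\pm a_1\cdots a_d\prod_{i<j}(\varkappa_j-\varkappa_i),
\end{equation}
cf.\ Wirth \cite{W}. We record them on the slowness surface and put
\[
 E(\xi)=\{r\in\R^d\,|\,A(\xi)r=r,\ r\cdot\xi=0\},\qquad \Gamma=\{\xi\in\R^d\,|\,E(\xi)\ne\{0\}\}.
\]
A unit vector $r\in E(\xi)$ has the group velocity $v$ with components $v_k=\frac12\,r\cdot\partial_{\xi_k}A(\xi)r$. Our conditions on the medium are
\begin{description}
\item[(A2)] $K$ does not vanish identically,
\item[(A3)] for $\xi\in\Gamma$ the velocity $v=v(\xi)$ is independent of the unit vector $r\in E(\xi)$,
\item[(A4)] only finitely many pairs $\xi\ne\xi'$ in $\Gamma$ satisfy $v(\xi)\cdot\xi'=v(\xi')\cdot\xi=1$.
\end{description}
They allow multiple eigenvalues of $A(\xi)$ and non-convex slowness surfaces.

\begin{expl}
For {\sl isotropic} media $A(\xi)\xi$ is parallel to $\xi$, so (A2) fails.
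\end{expl}
\begin{expl}\label{ex:cubic}
For {\sl cubic} media in 2D,
\[
 A(\xi)=\begin{pmatrix}c_{11}\xi_1^2+c_{66}\xi_2^2&(c_{12}+c_{66})\xi_1\xi_2\\(c_{12}+c_{66})\xi_1\xi_2&c_{66}\xi_1^2+c_{11}\xi_2^2\end{pmatrix},\qquad c_{11}\ne c_{12}+2c_{66},
\]
we have $K=(c_{12}+2c_{66}-c_{11})\xi_1\xi_2(\xi_1^2-\xi_2^2)$, and $\Gamma$ consists of eight points.
\end{expl}

To speak of generic domains we fix an arbitrary open ball $B_0$. Let $\mathcal R$ be the set of real $\rho\in C^\infty(\overline{B_0})$ which are negative on $\partial B_0$, have $0$ as a regular value, and for which $\Omega_\rho=\{\rho>0\}$ is non-empty and connected. This is an open subset of a Fr\'echet space and hence a Baire space. The following statement combines Proposition~\ref{prop:media} and Corollary~\ref{cor:main}.

\begin{res}
Under (A1) to (A4) there is an open and dense set of $\rho\in\mathcal R$ such that \eqref{eq:sys} is exponentially stable in $\Omega_\rho$ for all $\kappa>0$ and $\gamma\ne0$.

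For $d=2$ conditions (A2) to (A4) hold for every medium which is not isotropic. For $d=3$ they hold for all $\mathbf c$ outside a proper algebraic subset of the $21$-dimensional space of elasticity tensors.
\end{res}

In particular, a generic strictly convex body made of such a medium is exponentially stable. For the media of Example~\ref{ex:cubic} almost every ellipse is exponentially stable (Corollary~\ref{cor:ellipse}). The restriction to generic domains cannot be dropped (Proposition~\ref{prop:exc}).

In Section~\ref{sec:2} we show that a failure of \eqref{eq:exp} forces either an analytic piece of boundary or arbitrarily long rays with slowness in $\Gamma$. In Section~\ref{sec:3} we exclude such rays for generic domains. Several of the tools are borrowed. Decoupling from the heat equation was used in \cite{LZ}. Semiclassical measures for Dirichlet problems go back to G\'erard and Leichtnam \cite{GL}, and rays without a uniquely defined flow appear for scalar waves in \cite{BDLR}. Multijet transversality is a standard tool for generic billiards \cite{PS}. For isotropic magneto-elasticity Duyckaerts \cite{Duy} found a ray condition for uniform decay and remarked that it is generic.

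\section{General treatment of undamped oscillations}\label{sec:2}

We freely use the basic facts on the dimension and stratification of semi-algebraic sets from \cite{BCR}. First we check how restrictive the assumptions are.

\begin{prop}\label{prop:media} Assume (A1).
\begin{enumerate}
\item If (A2) holds, then $\Gamma$ is compact and semi-algebraic with $\dim\Gamma\le d-2$.
\item For $d=2$ every non-isotropic medium satisfies (A2) to (A4).
\item For $d=3$ the tensors violating one of (A2) to (A4) lie in a proper algebraic set.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Compactness follows from (A1). A vector $r\in E(\xi)$ is orthogonal to all $A(\xi)^k\xi$, so $K=0$ on $\Gamma$. The cone $\{K=0\}$ has dimension at most $d-1$, and each of its half-lines meets $\Gamma$ at most $d$ times.

(2) The quartic $q(\xi)=\xi\cdot A(\xi)\xi$ has gradient $4A(\xi)\xi$. If $K\equiv0$, then $q$ is radial and $A(\xi)\xi=c|\xi|^2\xi$. The symmetric matrix $A(\xi)-c|\xi|^2I$ has quadratic entries and annihilates $\xi$. Hence it is a constant multiple of $\xi^\perp\otimes\xi^\perp$, and the medium is isotropic. If $K\not\equiv0$, then $\Gamma$ is finite and $\dim E(\xi)\le1$, which gives (A3) and (A4).

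(3) We regard $\mathbf c$ as a symmetric bilinear form on symmetric matrices and write $a\odot b=\frac12(a\otimes b+b\otimes a)$. Then $a\cdot A(\xi)r=\mathbf c(a\odot\xi,r\odot\xi)$. For fixed $\xi\ne0$ the map $\mathbf c\mapsto A(\xi)$ is thus onto the symmetric matrices, so (A2) fails only on a proper algebraic set. Moreover, $\dim E(\xi)=2$ imposes five independent affine conditions on $\mathbf c$. Hence (A3) fails on a set of dimension at most $3+16$.

A pair as in (A4) is linearly independent, because $v(\xi)\cdot\xi=1$. Consider all $(\xi,r,\xi',r')$ with independent $\xi,\xi'$ and unit vectors $r\perp\xi$, $r'\perp\xi'$. They form a set of dimension $8$. Put
\[
 e=r\odot\xi,\quad Z=\R^3\odot\xi+\R\,r\odot\xi',\qquad e'=r'\odot\xi',\quad Z'=\R^3\odot\xi'+\R\,r'\odot\xi .
\]
Both $Z$ and $Z'$ have dimension $4$. The conditions $A(\xi)r=r$, $A(\xi')r'=r'$ and $v(\xi)\cdot\xi'=v(\xi')\cdot\xi=1$ prescribe $\mathbf c(e,\cdot)$ on $Z$ and $\mathbf c(e',\cdot)$ on $Z'$. Their rank is $\dim(eZ+e'Z')$, with products taken in the symmetric algebra. We compute it by unique factorisation.

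If $e$ and $e'$ are independent, the rank is at least $7$, and it is $8$ unless $e'\in Z$. Reducing modulo $\xi$, we see that $e'\in Z$ implies $\det(\xi|r|r')=0$, which leaves at most $7$ parameters. If $e\parallel e'$, then $r\parallel\xi'$ and $r'\parallel\xi$. This leaves $5$ parameters, and the rank is $\dim(Z+Z')\ge5$.

Altogether the admissible $(\mathbf c,\xi,r,\xi',r')$ form a semi-algebraic set of dimension at most $21$. Its fibres over $\mathbf c$ are finite outside a set of dimension at most $20$, and such a set lies in a proper algebraic set.
\end{proof}

From now on (A1) to (A4) are assumed.

\begin{prop}\label{prop:v}
The map $v:\Gamma\to\R^d$ is continuous and semi-algebraic, and $\xi\cdot v(\xi)=1$. For each $e\ne0$ only finitely many $\xi\in\Gamma$ satisfy $v(\xi)\parallel e$.
\end{prop}
\begin{proof}
The graph of $v$ is compact and semi-algebraic, and $\xi\cdot v=1$ is Euler's identity. If the last claim fails, there is a non-constant smooth arc $\xi(s)\in\Gamma$ with smooth unit vectors $r(s)\in E(\xi(s))$ and $v\parallel e$. Differentiating $r\cdot A(\xi)r=1$ gives $v\cdot\dot\xi=0$. So $e\cdot\xi$ and $v=e/(e\cdot\xi)$ are constant on the arc, which contradicts (A4).
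\end{proof}

Next we eliminate the temperature.

\begin{df}
An \emph{$\epsilon$-mode} of $\Omega$ with frequency $\lambda=1/h>0$ is a linear combination $u$ of eigenfunctions of $\sqrt A$ with eigenvalues in $[\lambda-\epsilon,\lambda+\epsilon]$ such that $\|u\|=1$ and
\begin{equation}\label{eq:mode}
 |(h\dv u,\phi)|\le\epsilon\big(\|\phi\|+\|h\nabla\phi\|\big),\qquad\phi\in H^1_0(\Omega).
\end{equation}
\end{df}

\begin{prop}\label{prop:red}
If \eqref{eq:sys} is not exponentially stable, then $\Omega$ has $\epsilon$-modes for every $\epsilon>0$.
\end{prop}
\begin{proof}
The system defines a contraction semigroup for $W=(U,V,\theta)\in H^1_0\times L^2\times L^2$, $V=U_t$, with the energy norm. Its generator $\mathcal G$ has domain $(H^2\cap H^1_0)\times H^1_0\times(H^2\cap H^1_0)$, and $\Re(\mathcal GW,W)=-\kappa\|\nabla\theta\|^2$. By the Gearhart--Pr\"uss theorem \cite{Pr}, exponential stability is equivalent to
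\begin{equation}\label{eq:GP}
 \inf\{\|(\i\lambda-\mathcal G)W\|\;|\;\lambda\in\R,\ \|W\|=1\}>0 .
\end{equation}
Take a sequence violating \eqref{eq:GP}. After complex conjugation we may suppose $\lambda\ge0$. Then $\nabla\theta\to0$, and in $L^2$
\[
 \sqrt A(\i\lambda U-V)\to0,\qquad \i\lambda V+AU\to0,\qquad \i\lambda\theta-\kappa\Delta\theta+\gamma\dv V\to0 .
\]
As in \cite{RW} we diagonalise the elastic part by $w_\pm=V\pm\i\sqrt A\,U$. The first two relations give $(\lambda\mp\sqrt A)w_\pm\to0$. Hence $w_-\to0$, $\|w_+\|^2\to2$, and $\lambda$ stays away from zero. Let $u$ be the normalised spectral projection of $w_+$ to $|\sqrt A-\lambda|\le\epsilon$. Then $u-\sqrt2\,V\to0$ in $L^2$. The third relation yields $|(h\dv V,\phi)|\le o(1)(\|\phi\|+\|h\nabla\phi\|)$, and \eqref{eq:mode} follows.
\end{proof}

\subsection{Bounded frequencies}
Modes of bounded frequency lead to \eqref{eq:over}. Under (A2) this problem is very rigid.

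\begin{prop}\label{prop:low}
If \eqref{eq:over} has a solution $u\neq0$, then $\partial\Omega$ is real-analytic near one of its points. The $\rho\in\mathcal R$ for which $\partial\Omega_\rho$ has this property form a meagre set.
\end{prop}
\begin{proof}
By ellipticity $u$ is smooth on $\overline\Omega$ and analytic in $\Omega$.

\medskip\noindent{\it Step 1. A scalar equation.}
We have $\dv A(\D)^ku=0$ for all $k$. By Cramer's rule the components of $u$ are annihilated by $K(\D)$ and by $F(\D)$, where $F(\xi)=\det(A(\xi)-\lambda^2I)$. All non-constant factors of the homogeneous polynomial $K$ vanish at $0$, while $F(0)\ne0$. So $K$ and $F$ are coprime, and the ideal $J=(K,F)$ has a complex zero set of dimension at most $d-2$.

The leading forms of the elements of $J$ define the points at infinity of the projective closure of this set. For $d=2$ there are none. For $d=3$ there are finitely many, and each of them is annihilated by a non-zero real linear form. By the Nullstellensatz some product of non-zero real linear forms is therefore the leading form of an element of $J$. Thus
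\begin{equation}\label{eq:scalar}
 \partial_{w_1}\cdots\partial_{w_m}u=R(\D)u\quad\text{in }\Omega,\qquad w_i\in\R^d\setminus\{0\},\quad\deg R\le m-1 .
\end{equation}

\medskip\noindent{\it Step 2. Analytic continuation.}
The Gauss map is onto, so there is $x_0\in\partial\Omega$ with $n(x_0)\cdot w_i\ne0$ for all $i$. We rescale the $w_i$ to get $n(x_0)\cdot w_i=1$ and set $\mathcal W=\conv\{w_1,\dots,w_m\}$. Fix a small $\delta>0$. For $x\in\Omega$ with $|x-x_0|<\delta$ the sets $\Sigma_t=x-(\delta-t)\mathcal W$, $0\le t\le\delta$, lie in $\Omega$. Moreover, $\Sigma_0$ lies in a compact subset of $\Omega$ independent of $x$. Since $\Sigma_t-(t-s)w_i\subset\Sigma_s$ for $s\le t$, every smooth $f$ satisfies
\[
 \max_{\Sigma_t}|f|\le\max_{\Sigma_0}|f|+\int_0^t\max_{\Sigma_s}|\partial_{w_i}f|\,\d s .
\]
Let $N_k(t)=\max_{|\alpha|\le k}\max_{\Sigma_t}|\partial^\alpha u|$. We apply the inequality $m$ times and use \eqref{eq:scalar} to obtain
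\[
 N_k(t)\le CN_{k+m-1}(0)+C\int_0^t\frac{(t-s)^{m-1}}{(m-1)!}N_{k+m-1}(s)\,\d s,
\]
with $C$ independent of $k$ and $x$. Interior analyticity gives $N_l(t)\le C_x^{l+1}l!$ and $N_l(0)\le C_0^{l+1}l!$, where $C_0$ does not depend on $x$. We also have
\[
 (l+j(m-1))!/(jm)!\le2^{l+jm}\,l!/j! .
\]
Hence the remainder after $j$ iterations tends to zero, and
\[
 N_k(\delta)\le\sum_{j\ge0}C^{j+1}\frac{\delta^{jm}}{(jm)!}N_{k+(j+1)(m-1)}(0)\le C_1^{k+1}k!
\]
uniformly in $x$. So $u$ extends analytically to a neighbourhood of $x_0$.

The extension vanishes on $\partial\Omega$, but not identically. Hence some derivative $\phi$ of a real or imaginary part of a component vanishes on this piece of $\partial\Omega$ while $\nabla\phi$ does not. Near a point of the piece where $\nabla\phi\ne0$ the boundary is analytic.

\medskip\noindent{\it Step 3. Category.}
Take $k\in\mathbb N$ and a ball $B\subset B_0$ with rational centre and radius. Consider the $\rho$ for which $\partial\Omega_\rho$ meets the closed concentric ball of half the radius, and for which some real $\phi\in C^\infty(B)$ with $|\nabla\phi|\ge1/k$ and $|\partial^\alpha\phi|\le k^{|\alpha|+1}|\alpha|!$ vanishes on $\partial\Omega_\rho\cap B$. This set is closed by the Arzel\`a--Ascoli theorem. It has empty interior, since by the identity theorem a small bump of small support destroys the analyticity of $\partial\Omega_\rho\cap B$. Countably many such sets cover all $\rho$ in question.
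\end{proof}

\subsection{Frequencies tending to infinity}
Let $\Omega=\Omega_\rho$. A reflection preserves the tangential part of the slowness vector, so we work with the compressed variables
\[
 \pi(x,\xi)=\big(x,\ \rho(x)\xi,\ \nabla\rho(x)\wedge\xi\big).
\]
Let $z\in\pi(\overline\Omega\times\Gamma)$ have first component $x$. We denote by $\Gamma_*(z)$ the set of $\xi\in\Gamma$ with $\pi(x,\xi)=z$ which, in case $x\in\partial\Omega$, also satisfy $v(\xi)\cdot n(x)=0$. It is finite, because a line meets the bounded algebraic set $\{\det(A(\xi)-I)=0\}$ in finitely many points.

\begin{df}
An \emph{undamped ray} of length $T$ is a Lipschitz curve $z:(0,T)\to\pi(\overline\Omega\times\Gamma)$, with first component $x(t)$, such that for almost all $t$
\begin{equation}\label{eq:ray}
 \dot z(t)\in\conv\big\{(v(\xi)\cdot\nabla_x)\pi(x(t),\xi)\;\big|\;\xi\in\Gamma_*(z(t))\big\}.
\end{equation}
\end{df}

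This notion admits reflection, mode conversion and gliding. We claim no uniqueness for such rays.

\begin{prop}\label{prop:high}
Let $\rho_j\to\rho$ in $\mathcal R$, and let $u_j$ be $\epsilon_j$-modes of $\Omega_{\rho_j}$ with $\epsilon_j\to0$ and $\lambda_j\to\infty$. Then $\Omega_\rho$ has undamped rays of every length.
\end{prop}
\begin{proof}
We drop the index from $u_j$ and $h_j=1/\lambda_j$, and write $\|\cdot\|_\partial$ for the norm of $L^2(\partial\Omega_{\rho_j})$. Since the domains converge in $C^\infty$, the constants in elliptic and trace estimates are uniform in $j$. Put $P=h^2A(\D)-1$ and $f=Pu$. Spectral localisation and elliptic regularity give
\begin{equation}\label{eq:int}
 \|(h\D)^\alpha u\|=\mathcal O(1),\qquad\|(h\D)^\alpha f\|=o(h)\qquad\text{for all }\alpha .
\end{equation}

\medskip\noindent{\it Step 1. Traces.} We claim that
\begin{equation}\label{eq:trace}
 \|(h\D)^\alpha u\|_\partial=\mathcal O(h^{-1/4})\quad\text{for all }\alpha,\qquad\|h\dv u\|\to0 .
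\end{equation}
The trace inequality
\begin{equation}\label{eq:tr0}
 \|w\|_\partial\lesssim h^{-1/2}(\|w\|+\|h\nabla w\|)
\end{equation}
bounds these traces by $\mathcal O(h^{-1/2})$, and those of $(h\D)^\alpha f$ by $o(h^{1/2})$. Let $g=h\partial_nu$, and let $X$ be a smooth extension of $n$. Integration by parts gives Rellich's identity
\[
 \int_{\partial\Omega_{\rho_j}}\bar g\cdot A(n)g=-2\Re(f,X\cdot\nabla u)+\mathcal O(\|h\nabla u\|^2+\|u\|^2)=\mathcal O(1).
\]
So $\|g\|_\partial=\mathcal O(1)$. If $Y$ is a product of tangential fields, each multiplied by $h$, then $\|Yg\|_\partial^2\le\|Y^*Yg\|_\partial\|g\|_\partial=\mathcal O(h^{-1/2})$. Because $A(n)$ is invertible, the equation $Pu=f$ expresses $(h\partial_n)^2u$ through $f$ and terms of lower normal order. Induction on the normal order proves the first claim.

Now put $w=h\dv u$. In normal co-ordinates $x=y-sn(y)$ let $\ell(x)=w(y)\chi(s/h)$, where $\chi\in C_0^\infty(\R)$ and $\chi(0)=1$. The first claim gives $\|\ell\|+\|h\nabla\ell\|=\mathcal O(h^{1/4})$. Taking $\phi=w-\ell$ in \eqref{eq:mode} we get $\|w\|^2=(w,\phi)+(w,\ell)\to0$.

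\medskip\noindent{\it Step 2. Localisation to hyperbolic directions.}
We underline extensions by zero and write $H^s_h$ for $H^s(\R^d)$ with the norm $\|\langle h\D\rangle^s\cdot\|$. We have
\[
 h\D_k\underline w=\underline{h\D_kw}+\i hn_kw\,\delta_{\partial\Omega_{\rho_j}},
\]
and by \eqref{eq:tr0} the last term is $\mathcal O(h^{1/2}\|w\|_\partial)$ in $H^{-1}_h$. With \eqref{eq:trace} it follows that
\begin{equation}\label{eq:ext}
 (h\D)^\alpha\underline u-\underline{(h\D)^\alpha u}=\mathcal O(h^{1/4})\quad\text{in }H_h^{-|\alpha|}.
\end{equation}
A subsequence of $\underline u$ has a semiclassical measure, see \cite{GMMP}. This is a measure $M$ with values in non-negative Hermitian matrices such that $(b(x,h\D)\underline u,\underline u)\to\int\trace(b\,\d M)$ for all matrix symbols $b\in C_0^\infty(\R^{2d})$. As $\underline u$ is bounded in $H^1_h$ and supported in $\overline{\Omega_{\rho_j}}$, the trace $\mu=\trace M$ is a probability measure on $\overline\Omega\times\R^d$.

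From \eqref{eq:int}, \eqref{eq:trace} and \eqref{eq:ext} we get $(A(\xi)-I)M=0$ and $\xi^TM=0$, also over the boundary. Thus $\mu$ is carried by $\overline\Omega\times\Gamma$, and the range of $\d M/\d\mu$ lies in $E(\xi)\otimes\C$. By (A3),
\begin{equation}\label{eq:vel}
 \trace(\partial_{\xi_k}A\,M)=2v_k(\xi)\,\mu .
\end{equation}
If $\psi\in C_0^\infty(\R^d)$ is real and equals $1$ near $\Gamma$, then $\underline u-\psi(h\D)\underline u\to0$ in $L^2$. Together with \eqref{eq:ext} this shows for every smooth matrix $b(x)$ that
\begin{equation}\label{eq:lim}
 (b\,(h\D)^\alpha u,u)=(\psi(h\D)\,b\,(h\D)^\alpha\underline u,\underline u)+o(1)\to\int\xi^\alpha\trace(b\,\d M).
\end{equation}

\medskip\noindent{\it Step 3. Invariance.}
Let $Q$ be a scalar operator of one of the forms
\[
 \varphi(x)X_1\cdots X_m\qquad\text{or}\qquad\rho_j\varphi(x)(h\D)^\alpha ,
\]
where $\varphi$ is smooth and each $X_i$ is one of the fields $\rho_jh\D_k$ or $(\partial_k\rho_j)h\D_l-(\partial_l\rho_j)h\D_k$. Then $Qu$ vanishes on the boundary, and by \eqref{eq:int}
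\[
 ([P,Q]u,u)=(Qu,f)-(Qf,u)=o(h).
\]
Let $q$ be the limit of the principal symbol of $Q$ as $j\to\infty$. The principal symbol of the differential operator $\frac\i h[P,Q]$ tends to $\sum_k\partial_{\xi_k}A\,\partial_{x_k}q$. So \eqref{eq:vel} and \eqref{eq:lim} give
\begin{equation}\label{eq:inv}
 \int v(\xi)\cdot\nabla_xq\;\d\mu=0 .
\end{equation}
The first type of $Q$ yields \eqref{eq:inv} for $q=\Phi\circ\pi$ with $\Phi$ a polynomial, and by approximation for all $\Phi\in C^1$. With the second type we may take $q=\rho\,\chi(\rho/\delta)x^\beta\xi^\alpha$. Letting $\delta\to0$ we find
\[
 \int_{\partial\Omega\times\Gamma}(v\cdot\nabla\rho)\,x^\beta\xi^\alpha\,\d\mu=0\qquad\text{for all }\alpha,\beta .
\]
Hence $\xi\in\Gamma_*(\pi(x,\xi))$ for $\mu$-almost all $(x,\xi)$.

\medskip\noindent{\it Step 4. Rays.}
Let $\nu=\pi_*\mu$, and let $b(z)$ be the conditional mean of $(v\cdot\nabla_x)\pi$ given $\pi=z$. This is a bounded Borel vector field. By Step~3 we have $\dv(b\nu)=0$, and for $\nu$-almost all $z$ the vector $b(z)$ lies in the convex hull in \eqref{eq:ray}.

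The superposition principle \cite[Theorem 8.2.1]{AGS} applies to this stationary solution of the continuity equation. For every $T$ it provides a probability measure on the absolutely continuous solutions of $\dot z=b(z)$ on $[0,T]$ under which each $z(t)$ has law $\nu$. By Fubini's theorem almost every such curve satisfies \eqref{eq:ray} for almost all $t$. By continuity it stays in the compact set $\pi(\overline\Omega\times\Gamma)$.
\end{proof}

\subsection{Combining both regimes}

\begin{thm}\label{thm:crit}
Let $\rho\in\mathcal R$. Suppose that \eqref{eq:over} has only trivial solutions in $\Omega_\rho$ and that the lengths of undamped rays in $\Omega_\rho$ are bounded. Then $\rho$ has a neighbourhood in $\mathcal R$ on which \eqref{eq:sys} is exponentially stable for all $\kappa>0$ and $\gamma\ne0$.
\end{thm}
\begin{proof}
Otherwise Proposition~\ref{prop:red} gives $\rho_j\to\rho$ and $(1/j)$-modes $u_j$ of $\Omega_{\rho_j}$. Their frequencies are bounded by Proposition~\ref{prop:high}, and they stay away from zero by Poincar\'e's inequality. Then $\underline u_j$ is bounded in $H^1(\R^d)$. Along a subsequence $\lambda_j\to\lambda>0$ and $\underline u_j\to u$ in $L^2$. The limit has norm one and is supported in $\overline{\Omega_\rho}$, so $u\in H^1_0(\Omega_\rho)$. It solves \eqref{eq:over}, which is a contradiction.
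\end{proof}

\section{Decay estimates in generic domains}\label{sec:3}

It remains to bound the length of undamped rays. For $d=2$ the set $\Gamma$ is finite and an explicit condition does this. For $d=3$ it consists of curves, and we have to deal with accumulating reflections. We begin with what is common to both cases.

An undamped ray is \emph{free} with slowness $\xi\in\Gamma$ on an interval if $z=\pi(x,\xi)$ and $\dot x=v(\xi)$ there. It is free on every interval on which $x(t)\in\Omega$. Indeed, there $z=\pi(x,\xi(t))$ with a unique, locally Lipschitz $\xi(t)$, and \eqref{eq:ray} gives $\rho\dot\xi=0$. We call $t$ an \emph{event} if the ray is not free on any neighbourhood of $t$.

The events form a closed subset $S$ of $(0,T)$, and $x(S)\subset\partial\Omega$. On each component of $(0,T)\setminus S$ the velocity is constant. Since $\xi\cdot v(\xi)=1$, such a component has length at most
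\[
 T_0=\diam\Omega\cdot\max_\Gamma|\xi| .
\]

If $x(t)\in\partial\Omega$, we call $t$ a boundary time. In this case $L(t)=\{\xi\in\R^d\,|\,\pi(x(t),\xi)=z(t)\}$ is a line parallel to $n(x(t))$.

\begin{df}
Let $L$ be a line in $\R^d$. A point $\xi\in L\cap\Gamma$ is \emph{glancing} if $v(\xi)\perp L$. The line is \emph{tangent} at $\xi$ if its direction is a limit of directions of $\xi_m-\xi$ with $\xi_m\in\Gamma\setminus\{\xi\}$ and $\xi_m\to\xi$. It is \emph{exceptional} if it has at least two glancing points or is tangent at a glancing point.
\end{df}

By (A4) only finitely many lines have two or more glancing points.

\begin{prop}\label{prop:bdry}
Let $t_0$ be a boundary time, $x_0=x(t_0)$ and $L=L(t_0)$.
\begin{enumerate}
\item We have $x(t)\ne x_0$ for all $t\ne t_0$ near $t_0$.
\item If $L$ has exactly one glancing point $\xi_0$, then $(x(t_1)-x_0)/(t_1-t_0)\to v(\xi_0)$ as $t_1\to t_0$ through boundary times.
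\item If $L$ is not exceptional, then the ray is free on $[t_0-\delta,t_0]$ and on $[t_0,t_0+\delta]$ for some $\delta>0$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $t_1\ne t_0$ be a boundary time, let $t$ lie between $t_0$ and $t_1$, and let $\xi\in\Gamma_*(z(t))$. Then $v(\xi)\cdot\nabla\rho(x(s))=0$ for some $s$ between $t_0$ and $t_1$. If $t$ is a boundary time we take $s=t$. Otherwise we apply Rolle's theorem on the chord through $x(t)$. By compactness of $\Gamma$ and continuity of $v$, all these $\xi$ approach the set of glancing points of $L$ uniformly as $t_1\to t_0$.

Integrating $\dot x$ now gives (2). Fix $\xi_*\in L$. Every glancing point $\xi$ of $L$ satisfies $\xi_*\cdot v(\xi)=\xi\cdot v(\xi)=1$. Therefore $\xi_*\cdot(x(t_1)-x_0)/(t_1-t_0)\to1$, which gives (1).

For (3) it suffices to treat a side of $t_0$ on which boundary times $t_1$ accumulate. Then $L$ has a glancing point $\xi_0$. It is the only one, and $L$ is not tangent there. So for $t_1$ close to $t_0$ there is $c>0$ with
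\[
 |\nabla\rho(x(t))\wedge(\xi-\xi_0)|\ge c|\xi-\xi_0|
\]
for all $t$ and $\xi$ as above. Let $y(t)$ be the third component of $z(t)-\pi(x(t),\xi_0)$. Then $y(t_0)=0$, and $y(t)=\nabla\rho(x(t))\wedge(\xi-\xi_0)$ for every $\xi\in\Gamma_*(z(t))$. By \eqref{eq:ray} the derivative $\dot y$ is a convex combination of the terms $(\nabla^2\rho\,v(\xi))\wedge(\xi-\xi_0)$. Hence $|\dot y|\lesssim|y|$, and Gronwall's lemma gives $y=0$ between $t_0$ and $t_1$. Thus $\Gamma_*(z(t))=\{\xi_0\}$ for almost all these $t$, and the ray is free.
\end{proof}

We note two consequences of (3). At every event the line $L(t)$ is exceptional or contains two points of $\Gamma$. At every accumulation point of $S$ it is exceptional.

Generic domains will come from the multijet transversality theorem \cite[Chapter~II, Theorem~4.13]{GG}, applied to the strata of a semi-algebraic set. We use it in the following form.
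\begin{description}
\item[(T)] Let $\mathcal Y$ be a semi-algebraic set of $k$-tuples of jets of real functions. For a residual set of $\rho\in\mathcal R$, the $k$-tuples of distinct points of $B_0$ at which the jets of $\rho$ lie in $\mathcal Y$ form a countable set if $\mathcal Y$ has codimension at least $kd$. They form the empty set if the codimension exceeds $kd$.
\end{description}

\subsection{Finitely many hyperbolic directions}
Let $d=2$. We denote by $\Sigma$ the set of $x\in\partial\Omega$ for which $n(x)$ is parallel to the difference of two distinct points of $\Gamma$.

\begin{thm}\label{thm:2d}
Suppose that
\begin{equation}\label{eq:G}
 (x-x')\wedge v(\xi)\ne0\qquad\text{for all distinct $x,x'\in\Sigma$ and all $\xi\in\Gamma$}.
\end{equation}
Then no undamped ray is longer than $2T_0$. Condition \eqref{eq:G} holds for a residual set of $\rho\in\mathcal R$.
\end{thm}
\begin{proof}
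A finite set has no tangents, so $x(S)\subset\Sigma$. By \eqref{eq:G} no component of $(0,T)\setminus S$ has both ends in $S$. If $T>2T_0$, then $S$ is therefore an interval of positive length. On it $n(x(t))$ is continuous with finitely many values, hence constant. So $x(t)$ moves on a line orthogonal to this normal. By \eqref{eq:ray} this line is parallel to some $v(\xi)$, and by Proposition~\ref{prop:bdry}(1) the point $x(t)$ is not constant. This contradicts \eqref{eq:G}.

A failure of \eqref{eq:G} imposes five independent conditions on a pair of $1$-jets: two on the values, two on the gradients and one on $x-x'$. Since $5>2d$, (T) applies.
\end{proof}

\begin{cor}\label{cor:ellipse}
For the media of Example~\ref{ex:cubic}, system \eqref{eq:sys} is exponentially stable in the ellipse $\{x\cdot B^{-1}x<1\}$ for almost every positive definite matrix $B$.
\end{cor}
\begin{proof}
The boundary point with normal $n$ is $x_n=Bn/\sqrt{n\cdot Bn}$. For $n\ne n'$ the direction of $e=x_n-x_{n'}$ varies with $B$. Indeed, $e\parallel Bn$ if $n'=-n$, and otherwise $(n\cdot e)/(n'\cdot e)=-\sqrt{(n\cdot Bn)/(n'\cdot Bn')}$. So \eqref{eq:G} fails only on the zero sets of finitely many non-zero analytic functions of $B$.

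Let $u$ solve \eqref{eq:over} in an ellipse. The ideal $J$ from the proof of Proposition~\ref{prop:low} has finitely many zeros $\zeta$, all different from $0$. Hence $u=\sum p_\zeta(x)e^{\i\zeta\cdot x}$ with polynomials satisfying $K(\zeta+\D)p_\zeta=0$. Exactly one of the four real linear factors $\ell$ of $K$ vanishes at $\zeta$. The others, taken at $\zeta+\D$, act injectively on polynomials, so $\ell(\D)p_\zeta=0$.

Write the boundary as $x=as+\bar as^{-1}$, $|s|=1$, where $a,\bar a$ is a basis of $\C^2$. The functions $\exp(\i\zeta\cdot(as+\bar as^{-1}))$ are linearly independent over $\C(s)$. So each $p_\zeta$ vanishes on the boundary. Being constant in one real direction, it vanishes identically. Now apply Theorems~\ref{thm:crit} and~\ref{thm:2d}.
\end{proof}

\subsection{Curves of hyperbolic directions}
Let $d=3$.

\begin{thm}\label{thm:3d}
For a residual set of $\rho\in\mathcal R$ no undamped ray in $\Omega_\rho$ is longer than $4T_0$.
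\end{thm}
\begin{proof}
Let $\mathcal T$ be the set of $(\xi,n)\in\Gamma\times\S^2$ such that $\xi+\R n$ is tangent at $\xi$. A semi-algebraic set of dimension at most one has finitely many tangents at each point, so $\dim\mathcal T\le1$. Choose a non-constant square-free homogeneous real polynomial $g$ with $g(n)=0$ for all $(\xi,n)\in\mathcal T$. Let $\mathcal N_0\subset\S^2$ consist of the common zeros of $g$ and $\nabla g$ and the directions of lines with at least two glancing points. This set is finite.

\medskip\noindent{\it Step 1. A countable set of boundary points.}
Let $\Sigma_0$ be the set of $x\in\partial\Omega$ such that either $n(x)\in\mathcal N_0$, or $n(x)\notin\mathcal N_0$ and
\begin{equation}\label{eq:second}
 \nabla g(n(x))\cdot\nabla^2\rho(x)\,v(\xi)=0\qquad\text{for some $\xi$ with $(\xi,n(x))\in\mathcal T$}.
\end{equation}
The first alternative imposes one condition on the value of $\rho$ and two on its gradient. In the second we have $\rho=0$, the pair $(\xi,n)$ runs through a set of dimension at most one, and the Hessian satisfies a non-trivial linear equation. Both define sets of $2$-jets of codimension at least $3$. By (T) we may assume that $\Sigma_0$ is countable.

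It follows that a ray has a single slowness on each component of $(0,T)\setminus S$. For if it were free with two different slownesses on an open interval, both would be glancing points of $L(t)$, and $\Sigma_0$ would contain a segment.

\medskip\noindent{\it Step 2. Generically there are no four consecutive events.}
Suppose that $t_0<t_1<t_2<t_3$ are events with no others in between. Write $x_i=x(t_i)$ and $n_i=n(x_i)$, and let $\xi_i$ be the slowness on $(t_{i-1},t_i)$. Then
\begin{subequations}\label{eq:chain}
\begin{align}
 &x_i-x_{i-1}=\tau_iv(\xi_i),\quad\tau_i\ne0,&&i=1,2,3,\\
 &n_i\parallel\xi_{i+1}-\xi_i\ne0,&&i=1,2,\\
 &n_0\in\mathcal N(\xi_1),\quad n_3\in\mathcal N(\xi_3).
\end{align}
\end{subequations}
Here $\mathcal N(\xi)$ is the set of $n\in\S^2$ for which $\xi+\R n$ is tangent at $\xi$ or contains another point of $\Gamma$. It has dimension at most one.

Let $k\in\{2,3,4\}$ be the number of distinct points among the $x_i$. We claim that the $k$-tuples of points with normals which are compatible with \eqref{eq:chain} form a semi-algebraic set of dimension at most $3k-1$. By Proposition~\ref{prop:v}, the two ends of a chord leave only finitely many choices for its slowness. The normals $n_1$ and $n_2$ are determined up to sign by the slownesses.
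\begin{itemize}
\item If $k=4$, the parameters are $x_0$, the $\xi_i$, the $\tau_i$, and $n_0,n_3$. Their number is at most $3+3+3+2=11$.
\item If $k=3$, we reverse the order if necessary, so that $x_0,x_1,x_2$ are distinct and $x_3\in\{x_0,x_1\}$. Then $\xi_3$ has finitely many choices. The parameters are $x_0$, $\xi_1,\xi_2$, $\tau_1,\tau_2$ and $n_0$, and their number is at most $3+2+2+1=8$.
\item If $k=2$, then $x_2=x_0$ and $x_3=x_1$. Now $\xi_2$ and $\xi_3$ have finitely many choices, and the two normals are $n_1$ and $n_2$. The parameters are $x_0,\xi_1,\tau_1$, and their number is at most $5$.
\end{itemize}
This proves the claim. We add the lengths of the $k$ gradients as parameters and set the $k$ values equal to zero. The result is a set of dimension at most $4k-1$ in the $7k$-dimensional space of $k$-tuples of $1$-jets. Its codimension exceeds $3k$. By (T) we may assume that \eqref{eq:chain} has no solution on $\partial\Omega$.

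\medskip\noindent{\it Step 3. Accumulating events.}
Consider a ray of length $T>4T_0$. It has at least four events. Let $S'$ be the set of accumulation points of $S$ in $(0,T)$. By Step~2 every compact subinterval with four events has infinitely many, and so it meets $S'$. Hence $S'$ is non-empty and has no isolated points. Being closed in $(0,T)$, it is uncountable. By Proposition~\ref{prop:bdry}(1) each boundary point is visited only countably often, so $x(S')$ is uncountable as well.

Let $t\in S'$ with $n(x(t))\notin\mathcal N_0$. Since $L(t)$ is exceptional, it has exactly one glancing point $\xi$, and $(\xi,n(x(t)))\in\mathcal T$. In particular $g(\nabla\rho(x(t)))=0$. The same equation holds at all $t_1\in S'$ close to $t$. We take difference quotients as $t_1\to t$ in $S'$ and use Proposition~\ref{prop:bdry}(2). This gives \eqref{eq:second}. Therefore $x(S')\subset\Sigma_0$, which contradicts Step~1.
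\end{proof}

\begin{cor}\label{cor:main}
Let $d\in\{2,3\}$ and assume (A1) to (A4). Then there is an open and dense set of $\rho\in\mathcal R$ such that \eqref{eq:exp} holds in $\Omega_\rho$ for all $\kappa>0$ and $\gamma\ne0$.
\end{cor}
\begin{proof}
By Proposition~\ref{prop:low} and Theorems~\ref{thm:2d} and~\ref{thm:3d}, the hypotheses of Theorem~\ref{thm:crit} hold on a residual, hence dense, subset of $\mathcal R$. Take the union of the neighbourhoods given by that theorem.
\end{proof}

\subsection{Exceptional domains}
The bouncing waves which prevent uniform decay in \cite{LZ} and \cite{Koch} survive in special domains, including convex ones.

\begin{prop}\label{prop:exc}
Let $\xi\in\Gamma$, and let $1$ be a simple eigenvalue of $A(\xi)$. Suppose that $x_0$ and $x_1=x_0+\tau v(\xi)$, $\tau>0$, lie on $\partial\Omega$ and that the open segment between them lies in $\Omega$. If $\partial\Omega$ is flat and orthogonal to $\xi$ near both points, then \eqref{eq:exp} fails.
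\end{prop}
\begin{proof}
Put $s=\xi\cdot(x-x_0)$, so that $\Omega$ coincides with $\{0<s<\tau\}$ near the segment. Let $r\in E(\xi)$ be a unit vector. Choose a smooth real $\phi\ne0$ with $v(\xi)\cdot\nabla\phi=0$, supported in a thin tube around the segment. Then $\sum_k\partial_k\phi\,\partial_{\xi_k}A(\xi)r$ is orthogonal to $r$. So it equals $(A(\xi)-I)\psi$ for a smooth real $\psi$ supported in the tube.

Take $\tau/h\in2\pi\mathbb N$ and $\chi\in C_0^\infty(-\tau,\tau)$ with $\chi(0)=1$. In the tube we set
\[
 u=\Im\big(e^{\i s/h}(\phi r+\i h\psi)\big)-h\sum_{\sigma\in\{s,\tau-s\}}\chi(\sigma)\cos\big(\sigma A(\xi)^{-1/2}/h\big)\psi ,
\]
and elsewhere $u=0$. Then $u$ vanishes on $\partial\Omega$ and $\|u\|\sim1$. Furthermore $(h^2A(\D)-1)u=\mathcal O(h^2)$ and $\dv u=\mathcal O(1)$.

Let $\lambda=1/h$, and let $\theta\in H^2\cap H^1_0$ solve $(\i\lambda-\kappa\Delta)\theta=-\i\gamma\dv u$. Testing with $\theta$ gives $\|\theta\|=\mathcal O(h)$ and $\|\nabla\theta\|=\mathcal O(h^{1/2})$. So $W=(hu,\i u,\theta)$, after normalisation, violates \eqref{eq:GP} as $h\to0$.
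\end{proof}

\section{Concluding remarks}
{\bf 1.} In the plane the dependence on the medium is now clear. For isotropic media no convex body is exponentially stable \cite{LZ}, \cite{Koch}. For all other media a generic body, convex or not, is exponentially stable.

\noindent
{\bf 2.} In three dimensions some symmetric media are not covered. Hexagonal media have a mode which is hyperbolic in every direction \cite{W}, so they violate (A2). Non-isotropic cubic media violate (A3), because conical refraction occurs along the threefold axes, where both transversal polarisations are undamped. Proposition~\ref{prop:low} uses only (A1) and (A2), but the high frequencies would need a second microlocalisation at these axes. We leave this case open.

\noindent
{\bf 3.} The proof is by contradiction and gives no value for the rate $c$ in \eqref{eq:exp}. In view of the expansion from \cite{RW}, one may expect the high-frequency part of the rate to be governed by averages of $\gamma^2a_j^2/\kappa$ along rays. We do not prove this here.

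\end{document}
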